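\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rk}{rk}

\begin{document}

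\title{Universal coefficients, duality, and Witt bordism\\
for intersection homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Intersection homology has no universal coefficient sequence, and away from fields its Poincar\'e duality requires either local torsion hypotheses or a modification of the groups. We show that both defects disappear when the coefficient module is treated as a variable. Over any ring, the ordinary intersection homology of a compact CS set is a coherent functor of the coefficient module, and complementary perversities give exactly dual functors. For Goresky--MacPherson perversities this structure is a topological invariant. We then show that it is a complete bordism invariant, by extending Siegel's computation of Witt bordism from $\Q$ to $\Q\pi$ and $\Z[\frac12]\pi$ for every group $\pi$, the $\pi$-cover being defined only over the regular strata. As an application we prove L\"uck approximation for the intersection Betti numbers and signatures of arbitrary branched covers.
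\end{abstract}

\section{Introduction}

In \cite{Fr19}, Friedman introduced torsion-sensitive intersection homology in order to obtain one duality theorem valid over every PID and on every pseudomanifold, and in \cite{Fr23} he established its topological invariance. The underlying difficulty was found by Goresky and Siegel \cite{GS}: torsion in the links destroys both the universal coefficient sequence and the unimodularity of the intersection pairing. Friedman's remedy is to build sets of primes into the truncations that define the Deligne sheaf. This depends on the structure of modules over a PID, so it is not available for general rings, and in particular not for the group rings of surgery theory.

In this paper we keep the classical groups and let the coefficients vary. We write $IH^i_{\bar p}$ for the hypercohomology of the Deligne sheaf, which on a compact oriented $n$-dimensional space is intersection homology in degree $n-i$. Our first main theorem is the following.

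\begin{theorem*}[Theorems \ref{T: uct}, \ref{T: dual}, and \ref{T: inv}]
Let $X$ be a compact oriented $n$-dimensional CS set, and let $\bar p$ and $\bar q$ be complementary perversities. Let $R$ be any ring, and let $\mc E$ be a local system of finitely generated projective right $R$-modules on the regular strata, with dual $\mc E^\dagger$.
\begin{enumerate}
\item For each $i$ there are finite matrices $\alpha,\beta$ over $R$ such that, naturally in the left $R$-module $M$,
$$IH^i_{\bar p}(X;\mc E\otimes_RM)\cong \ker\beta_M/(\ker\beta_M\cap\im\alpha_M).$$
\item For every right $R$-module $N$, the intersection pairing gives an isomorphism
$$IH^{n-i}_{\bar q}(X;N\otimes_R\mc E^\dagger)\cong\Nat\bigl(IH^i_{\bar p}(X;\mc E\otimes_R-),\,N\otimes_R-\bigr).$$
This group is computed by the same two matrices acting on row vectors.
\item For Goresky--MacPherson perversities and stratifications without codimension one strata, these functors and pairings do not depend on the stratification.
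\end{enumerate}
\end{theorem*}

Here $\Nat$ denotes natural transformations. There is no condition on the links, and $R$ need not be commutative or Noetherian. What separates intersection homology from ordinary homology is that $\beta\alpha$ need not be zero. We note the case of constant coefficients.

\begin{corollary*}
For every compact oriented $n$-dimensional pseudomanifold, $IH^{n-i}_{\bar q}(X;\Z)$ is the group of homomorphisms $IH^i_{\bar p}(X;M)\to M$ that are natural in the abelian group $M$.
\end{corollary*}

Our second main theorem says that this algebra matches the geometry exactly. Let $\pi$ be any group, let $\Lambda\subset\Q$ be a subring, and let $R=\Lambda\pi$. Consider oriented PL pseudomanifolds that carry a principal $\pi$-bundle over their regular strata and satisfy Siegel's Witt condition for all $R$-modules. Every pure-dimensional compact complex variety, with any principal $\pi$-bundle over a dense Zariski open subset, is an example. In dimension $2k$, the functor $IH^k_{\bar m}(X;-)$ of such a space carries a nonsingular form in the abelian category $\coh(R)$ of coherent functors.

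\begin{theorem*}[Theorems \ref{T: realize} and \ref{T: siegel}]
Let $\Omega_*(R)$ denote the bordism groups of these spaces, which vanish in odd dimensions. For $k\geq2$, the Witt class of the intersection form defines an injection
$$\Omega_{2k}(R)\to W^{(-1)^k}(\coh(R)).$$
If $\frac12\in\Lambda$, this is an isomorphism. In fact every nonsingular $(-1)^k$-form in $\coh(R)$ is then the intersection form of a pseudomanifold with one singular point.
\end{theorem*}

For trivial $\pi$ and $\Lambda=\Q$, this is Siegel's theorem \cite{Si}.

\paragraph{History.}
Goresky and MacPherson \cite{GM1,GM2} proved duality over a field. Goresky and Siegel \cite{GS} obtained integral duality and a universal coefficient sequence for locally torsion-free spaces; for examples of what goes wrong otherwise, see \cite{Fr09}. Cappell and Shaneson \cite{CS} proved a duality for torsion local systems over a PID, and Friedman \cite{Fr19} unified these three theorems. Chataur, Saralegi-Aranguren, and Tanr\'e \cite{CST} work over any commutative ring. Their theorem is a cap product isomorphism from blown-up cohomology to intersection homology, which does not make the intersection pairing nonsingular; see \cite{ST}.

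\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Source}&\textbf{Ring}&\textbf{Local conditions}&\textbf{Dual objects}\\
\hline
\cite{GM1,GM2}&field&none&classical groups\\
\cite{GS}&PID&locally torsion-free&classical groups\\
\cite{Fr19}&PID&none&torsion-sensitive groups\\
Theorem \ref{T: dual}&arbitrary&none&classical groups, as functors\\
\hline
\end{tabular}
\caption{Nonsingularity of the intersection pairing}
\end{table}

Siegel \cite{Si} identified rational Witt bordism with the Witt group of $\Q$. Pardon \cite{Pa} gave an integral version and Friedman \cite{Fr09} treated other fields. When a $\pi$-cover extends across the singular set, there are symmetric signatures and twisted signature formulas \cite{BCS,ALMP,FM}. When it does not, those formulas fail \cite{Ba}; for branched covers, corrections are known in special cases such as \cite{Vi,GKS}.

Coherent functors are due to Auslander \cite{Au}, their duality to Auslander and to Gruson--Jensen \cite{GJ}, and their description by two matrices to Adelman \cite{Ad}. The category $\coh(R)$ is Freyd's free abelian category on $R$; see \cite{Pr} for all of this. The closest antecedent of our point of view is Hartshorne's use of coherent functors in Serre duality \cite{Ha}. For local systems of fixed finite rank, the variation of intersection cohomology with the coefficients was studied by Budur and Wang \cite{BW}.

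\paragraph{Results.}
Section \ref{S: background} contains the background, with proofs of the algebra that we use. Sections \ref{S: uct}, \ref{S: dual}, and \ref{S: inv} prove the three parts of the first theorem. Remark \ref{R: ts} recovers the torsion-sensitive Deligne sheaves with a constant set of primes from classical ones.

Section \ref{S: witt} treats bordism. Its central result, Theorem \ref{T: surgery}, shows that after a bordism \emph{every} coherent subfunctor of middle intersection homology is carried by a subpolyhedron. This allows us to perform singular surgery for all coefficient modules at once.

In Section \ref{S: covers} we show that the twisted signatures of a space are the signatures of one hermitian matrix over $\Z\pi$, and that every such matrix occurs. We deduce that normalized intersection Betti numbers and signatures converge along every tower of branched covers. This extends the theorems of L\"uck \cite{Lu} and L\"uck--Schick \cite{LS} from the unbranched case.

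\paragraph{Remarks.}
For triangulated spaces, part 1 of the first theorem can also be read off from simplicial intersection chains. The character duality of Lemma \ref{L: pairing} is a variant of the argument of \cite{GM2}, and invariance of the individual groups goes back to \cite{GM2,Ki}. We include proofs because we need infinitely generated coefficients and canonical maps. To our knowledge, part 2, the second theorem, and the results of Section \ref{S: covers} are new. We do not compute $\Omega_2(R)$, nor the image of $\Omega_{2k}(R)$ when $2$ is not invertible.

\section{Definitions and background}\label{S: background}

\subsection{Spaces}

An $n$-dimensional \emph{CS set} is a Hausdorff space with a closed filtration $X=X^n\supset\cdots\supset X^{-1}=\emptyset$ in which each point of $X^d-X^{d-1}$ has a \emph{distinguished neighborhood}, filtered homeomorphic to $\R^d\times cL$. Here $cL$ is the open cone on a compact filtered space $L$, the \emph{link}. The \emph{strata} are the components of the manifolds $X^d-X^{d-1}$. Those in $U=X-X^{n-1}$ are \emph{regular}, and the others are \emph{singular}. Our CS sets are compact, with $U$ dense. They have finitely many strata and finite cohomological dimension, and they include all compact stratified pseudomanifolds; see \cite[Section 2.3]{Fr20} and \cite[Section 2.1]{Fr23}. We write $\mathfrak o$ for the orientation sheaf of $U$, and $i_Z$ for the inclusion of a locally closed set $Z$.

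\subsection{Algebra}

Let $R$ be an associative ring with unit. For an abelian group $M$ put $M^\vee=\Hom_\Z(M,\Q/\Z)$.

\begin{definition}
An additive functor from left $R$-modules to abelian groups is \emph{coherent} if it commutes with products and with filtered colimits. The same definition applies to right modules.
\end{definition}

Kernels, cokernels, and extensions of coherent functors are coherent, so these functors form an abelian category $\coh(R)$. Let $\alpha$ and $\beta$ be matrices over $R$ of sizes $b\times a$ and $c\times b$. They act on columns $M^a\to M^b\to M^c$ for a left module $M$, and on rows $N^c\to N^b\to N^a$ for a right module $N$. Define coherent functors by
\begin{align*}
[\alpha,\beta](M)&=\im\bigl(\{x\in M^b\mid\beta x=0\}\to M^b/\alpha M^a\bigr),\\
[\alpha,\beta]^t(N)&=\im\bigl(\{y\in N^b\mid y\alpha=0\}\to N^b/N^c\beta\bigr).
\end{align*}
They are paired into $N\otimes_RM$ by $y\cdot x=\sum y_j\otimes x_j$. The \emph{Auslander--Gruson--Jensen dual} of a coherent functor $F$ is
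$$DF(N)=\Nat(F,N\otimes_R-).$$
The following facts are known \cite{Ad,CB,Pr}.

\begin{lemma}\label{L: algebra}
Let $F$ be coherent.
\begin{enumerate}
\item $F$ is isomorphic to some $[\alpha,\beta]$. In particular it is a quotient of the functor $\ker\beta$.
\item The pairing above identifies $[\alpha,\beta]^t$ with $D[\alpha,\beta]$. Hence $D$ is an exact anti-equivalence between coherent functors on left and on right modules, and $F\to DDF$ is an isomorphism.
\item The evaluation $M^\vee\otimes_RM\to\Q/\Z$ induces $DF(M^\vee)\cong F(M)^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\ker\beta=\Hom_R(Q,-)$ for $Q=R^b/R^c\beta$, and that every finitely presented module has this form.

1. Let $(Q_s,x_s)$ run through representatives of all pairs with $Q_s$ finitely presented and $x_s\in F(Q_s)$. Every module is a filtered colimit of finitely presented ones, so $(x_s)\in F(\prod Q_s)$ is the image of some $x\in F(Q)$ with $Q$ finitely presented. The transformation $\ker\beta=\Hom_R(Q,-)\to F$ defined by $x$ is onto for finitely presented modules, hence for all modules. Its kernel is coherent, so is in turn a quotient of some $\ker\delta$. By the Yoneda lemma the map $\ker\delta\to\ker\beta$ is given by a matrix $\gamma$. Then $F\cong[\alpha',\beta']$, where $\alpha'u=(\gamma u,\delta u)$ and $\beta'(x,z)=(\beta x,z)$.

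2. By the Yoneda lemma, $\Nat(\ker\beta,N\otimes_R-)=N\otimes_RQ=N^b/N^c\beta$. The transformation given by $y\in N^b$ kills $\ker\beta\cap\im\alpha=\alpha(\ker\beta\alpha)$ if and only if $y\alpha$ gives the zero transformation on $\ker\beta\alpha$. By the same formula this means $y\alpha\in N^c\beta\alpha$, that is, $y$ is congruent modulo $N^c\beta$ to a row killed by $\alpha$. This proves the first assertion. The others follow from it and its left--right mirror image.

3. Take $N=M^\vee$. The map defining $[\alpha,\beta]^t(N)$ is the character dual of the map defining $[\alpha,\beta](M)$, and character duality is exact.
\end{proof}

For coherent $F$ and $G$, we call a natural biadditive pairing $G(N)\times F(M)\to N\otimes_RM$ \emph{perfect} if it induces $G\cong DF$. By the lemma, this holds if and only if it induces $F\cong DG$.

\subsection{Deligne sheaves}

All sheaves are sheaves of abelian groups, with no finiteness condition on stalks. We use the sheaf operations and Verdier duality as in \cite[Chapters II and III]{KS}. A cohomologically bounded complex is \emph{clc} if its cohomology sheaves are locally constant on each stratum.

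\begin{lemma}\label{L: local}
Let $O=\R^d\times cL$ be a distinguished neighborhood of a point $x$ in the stratum $S$, and let $j:O-S\to O$ be the inclusion.
\begin{enumerate}
\item If $\mc K$ is clc on $O-S$, then $Rj_*\mc K$ is clc, and
$$H^i((Rj_*\mc K)_x)\cong\H^i(O-S;\mc K)\cong\H^i(L;\mc K|_L).$$
\item If $\mc K$ is clc on $O$, then so is $i_S^!\mc K$ on $S\cap O$, and
$$\H^i(O;\mc K)\cong H^i(\mc K_x),\qquad \H^i_c(O;\mc K)\cong H^{i-d}((i_S^!\mc K)_x).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition 2.7.8]{KS}, a bounded complex on $\R^e\times Y$ whose cohomology sheaves are locally constant on each $\R^e\times\{y\}$ is pulled back from $Y$, and pullback preserves hypercohomology. Apply this to $O-S=\R^d\times(0,1)\times L$. The hypercohomology does not change when we shrink $\R^d$ to a ball and $(0,1)$ to $(0,t)$, which gives part 1.

For part 2, consider the triangle $i_{S*}i_S^!\mc K\to\mc K\to Rj_*j^*\mc K$. It shows that $i_S^!\mc K$ is clc. The first isomorphism holds for the outer terms, hence for $\mc K$. Next, $O$ is an open cone with vertex $x$ whose open rays each lie in a stratum. So $O-\{x\}$ has the same hypercohomology as the complement of any compact subcone. Hence $\H^i_c(O;\mc K)\cong\H^i_{\{x\}}(O;\mc K)=\H^i_{\{x\}}(\R^d;i_S^!\mc K)$, which is the stated group.
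\end{proof}

Suppose $X$ is partitioned into sets $Z_0,\dots,Z_r$ with every $Z_0\cup\dots\cup Z_s$ open, and that integers $t_1,\dots,t_r$ are given. Call a bounded below complex $\mc K$
\begin{itemize}
\item \emph{low} if $i_{Z_s}^*\mc K$ has cohomology only in degrees $\leq t_s$ for all $s\geq1$, and
\item \emph{high} if $i_{Z_s}^!\mc K$ has cohomology only in degrees $\geq t_s+2$ for all $s\geq1$.
\end{itemize}

\begin{lemma}\label{L: extend}
If $\mc K$ is low and $\mc T$ is high, then in the derived category every morphism $\mc K|_{Z_0}\to\mc T|_{Z_0}$ extends uniquely to $X$. If both complexes are low and high, isomorphisms extend to isomorphisms.
\end{lemma}

\begin{proof}
We extend over one $Z=Z_s$ at a time. Let $j$ be the inclusion of its complement in $Z_0\cup\dots\cup Z_s$, and apply $\Hom(\mc K,-)$ to $i_{Z*}i_Z^!\mc T\to\mc T\to Rj_*j^*\mc T$. The groups $\Hom(i_Z^*\mc K,i_Z^!\mc T[e])$ vanish for $e=0,1$ for degree reasons. This gives the first statement, and the second follows by extending the inverse.
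\end{proof}

A \emph{perversity} $\bar p$ assigns an integer to each singular stratum. Its \emph{complement} is $\bar q(S)=\codim(S)-2-\bar p(S)$. List the singular strata $S_1,\dots,S_r$ by nondecreasing codimension. The terms \emph{$\bar p$-low} and \emph{$\bar p$-high} refer to $Z_0=U$, $Z_s=S_s$, and $t_s=\bar p(S_s)$.

For a local system $\mc L$ on $U$, the \emph{Deligne sheaf} $\mc P_{\bar p}(\mc L)$ is built from $\mc L$ in $r$ steps. At step $s$, push forward the Godement resolution across $S_s$, and take the subcomplex whose stalks are unchanged off $S_s$ and are truncated by $\tau_{\leq\bar p(S_s)}$ on $S_s$. This is an additive functor to complexes in nonnegative degrees. By construction $\mc P_{\bar p}(\mc L)$ is $\bar p$-low and $\bar p$-high, and by Lemma \ref{L: extend} these properties characterize it among extensions of $\mc L$. It is clc by Lemma \ref{L: local}. For $V\subset X$ open, put
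$$IH^i_{\bar p}(V;\mc L)=\H^i(V;\mc P_{\bar p}(\mc L)),\qquad IH^i_{\bar p,c}(V;\mc L)=\H^i_c(V;\mc P_{\bar p}(\mc L)).$$

When there are no codimension one strata, a \emph{Goresky--MacPherson perversity} is a function of codimension with $\bar p(2)=0$ and $\bar p(c)\leq\bar p(c+1)\leq\bar p(c)+1$. The middle perversities are $\bar m(c)=\lfloor c/2\rfloor-1$ and its complement $\bar n$.

\section{Universal coefficients}\label{S: uct}

Let $\mc E$ be a local system of finitely generated projective right $R$-modules on $U$. A CS set need not be triangulable, and its links need not be CS sets. We therefore verify the definition of coherence directly instead of looking for the matrices.

Let $W\subset X$ be an open union of strata. A \emph{coherent family} on $W$ is an additive functor $\mc K$ from left $R$-modules to clc complexes on $W$ in nonnegative degrees such that each functor $M\mapsto H^i(\mc K(M)_x)$ is coherent.

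\begin{lemma}\label{L: family}
Let $\mc K$ be a coherent family on $W$.
\begin{enumerate}
\item For $V\subset W$ open, $\H^i(V;\mc K(-))$ commutes with products.
\item For $Z\subset W$ compact, $\H^i(Z;\mc K(-))$ commutes with filtered colimits.
\item If $S$ has least codimension among the strata not in $W$, and $j:W\to W\cup S$ is the inclusion, then $Rj_*\mc K$ is a coherent family.
\end{enumerate}
\end{lemma}

\begin{proof}
1. After passing to Godement resolutions we may assume all the sheaves are flabby. The map $\mc K(\prod M_s)\to\prod\mc K(M_s)$ induces an isomorphism on the cohomology of sections over every distinguished neighborhood, by Lemma \ref{L: local} and the hypothesis on stalks. These neighborhoods form a basis. So the map is a quasi-isomorphism of bounded below flabby complexes, and we may take sections over $V$.

2. The map $\varinjlim\mc K(M_s)\to\mc K(\varinjlim M_s)$ is a quasi-isomorphism by the hypothesis on stalks. On a compact Hausdorff space, hypercohomology commutes with filtered colimits of complexes in nonnegative degrees.

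3. By Lemma \ref{L: local}, $Rj_*\mc K(M)$ is clc, and its stalk cohomology at a point of $S$ is both $\H^i(O-S;\mc K(M))$ and $\H^i(L;\mc K(M))$. The first commutes with products and the second with filtered colimits.
\end{proof}

\begin{theorem}\label{T: uct}
For every perversity $\bar p$ and every open union of strata $V\subset X$, the functors
$$IH^i_{\bar p}(V;\mc E\otimes_R-)\quad\text{and}\quad IH^i_{\bar p,c}(V;\mc E\otimes_R-)$$
are coherent, and so have the form $[\alpha,\beta]$.
\end{theorem}

\begin{proof}
The functor $\mc E\otimes_R-$ is a coherent family on $U$, because its stalks are summands of functors $M\mapsto M^b$. Pushing forward across a stratum preserves coherent families by Lemma \ref{L: family}, and truncation clearly does. So $\mc P=\mc P_{\bar p}(\mc E\otimes_R-)$ is a coherent family. Let $j:V\to X$ be the inclusion. Then $j_!j^*\mc P$ is a coherent family, and so is $Rj_*j^*\mc P$, by adding one stratum at a time. As $X$ is both open and compact, Lemma \ref{L: family} shows that their hypercohomology is coherent.
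\end{proof}

\section{Duality}\label{S: dual}

Let $\bar q$ be the complement of $\bar p$, and let $a$ be the map from $X$ to a point. For an abelian group $J$ we have $(a^!J)|_U=\mathfrak o\otimes J[n]$.

\begin{lemma}\label{L: pairing}
Let $\mc L$ and $\mc L'$ be local systems on $U$, and let $\bar r\leq\bar q$. Every pairing $\mc L'\otimes\mc L\to\mathfrak o\otimes J$ extends uniquely to a morphism
$$\mc P_{\bar r}(\mc L')\to\mc T:=R\mc Hom(\mc P_{\bar p}(\mc L),a^!J)[-n].$$
This is an isomorphism if $\bar r=\bar q$, $J=\Q/\Z$, and the pairing identifies $\mc L'$ with $\mc Hom(\mc L,\mathfrak o\otimes\Q/\Z)$.
\end{lemma}

\begin{proof}
Write $\mc P=\mc P_{\bar p}(\mc L)$. For a singular stratum $S$ of codimension $c$, with orientation sheaf $\mathfrak o_S$,
$$i_S^!\mc T=R\mc Hom(i_S^*\mc P,\mathfrak o_S\otimes J)[-c].$$
This lies in degrees $\geq c-\bar p(S)=\bar q(S)+2$, so $\mc T$ is $\bar q$-high. On $U$ the complex $\mc T$ lies in degrees $\geq0$, and its cohomology in degree $0$ is $\mc Hom(\mc L,\mathfrak o\otimes J)$. Since $\mc P_{\bar r}(\mc L')$ is $\bar q$-low, Lemma \ref{L: extend} gives the first statement.

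If $J=\Q/\Z$, Verdier duality gives $\H^i(O;\mc T)=\H^{n-i}_c(O;\mc P)^\vee$ for every open $O$. Taking balls shows that $\mc T|_U$ is concentrated in degree $0$. For a distinguished neighborhood of $x\in S$, the group is $H^{c-i}((i_S^!\mc P)_x)^\vee$ by Lemma \ref{L: local}. It vanishes when $c-i\leq\bar p(S)+1$, that is, when $i>\bar q(S)$. So $\mc T$ is also $\bar q$-low, and Lemma \ref{L: extend} applies again.
\end{proof}

By Verdier duality, the lemma gives for every open $V$ a pairing
$$IH^{n-i}_{\bar r}(V;\mc L')\times IH^i_{\bar p,c}(V;\mc L)\to J.$$
Restriction to a smaller open set is adjoint to extension by zero. By uniqueness, the pairing depends only on the data over $V$ and is natural in $(\mc L',\mc L,J)$. Uniqueness also shows that the adjoint morphism $\mc P_{\bar r}(\mc L')\otimes^L\mc P_{\bar p}(\mc L)\to a^!J[-n]$ is compatible with exchanging the factors. So for $V=X$ the pairing is graded commutative.

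Now put $\mc E^\dagger=\mc Hom_R(\mc E,R)\otimes\mathfrak o$, a local system of left modules. We use the evaluation pairing
$$(N\otimes_R\mc E^\dagger)\otimes(\mc E\otimes_RM)\to\mathfrak o\otimes(N\otimes_RM).$$

\begin{theorem}\label{T: dual}
For every ring $R$ and every open union of strata $V\subset X$, the pairing of coherent functors
$$IH^{n-i}_{\bar q}(V;N\otimes_R\mc E^\dagger)\times IH^i_{\bar p,c}(V;\mc E\otimes_RM)\to N\otimes_RM$$
is perfect.
\end{theorem}

\begin{proof}
Call the two functors $G$ and $F$. They are coherent by Theorem \ref{T: uct}, applied to $R$ and to its opposite ring. Let $\theta:G\to DF$ be induced by the pairing.

First take $N=M^\vee$. As the stalks of $\mc E$ are finitely generated projective, evaluation identifies $M^\vee\otimes_R\mc E^\dagger$ with $\mc Hom(\mc E\otimes_RM,\mathfrak o\otimes\Q/\Z)$. By Lemma \ref{L: pairing} and naturality in $J$, the composite
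$$G(M^\vee)\xrightarrow{\ \theta\ }DF(M^\vee)\to F(M)^\vee$$
is an isomorphism. The second map is an isomorphism by Lemma \ref{L: algebra}. So $\ker\theta$ and $\coker\theta$ vanish on all modules $M^\vee$.

Each of these two functors is coherent, hence equal to $DF'$ for some coherent $F'$. Then $F'(M)^\vee=DF'(M^\vee)=0$ for all $M$, and so $F'=0$.
\end{proof}

Over a field every coherent functor is $F(R)\otimes_R-$, and we recover the duality of \cite{GM2}.

\begin{example}
Let $R=\Z$, with constant coefficients and middle perversity. The suspension of $\R P^3$ is used in \cite{Fr23} to illustrate the failure of classical duality. Here $IH^1(X;M)$ is the $2$-torsion subgroup $M[2]$, and $IH^3(X;M)=M/2M$. These functors are dual. The partner of $IH^3(X;\Z)=\Z/2$ is thus a functor that happens to vanish on $\Z$.

If $X$ is the complex projective cone on a conic, then $IH^2(X;M)=2M$, with pairing $(2y,2x)\mapsto 2y\otimes x$. The integral intersection matrix is $(2)$ and the group with $\Z/2$ coefficients is zero, yet the pairing of functors is perfect.
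\end{example}

\begin{remark}\label{R: ts}
Let $R$ be a PID, let $\wp$ be a set of primes, and let $R'=R[\wp^{-1}]$. Let $\mc Q$ be the torsion-sensitive Deligne sheaf of \cite{Fr19,Fr23} with coefficients $\mc E$ and ts-perversity $S\mapsto(\bar p(S),\wp)$. Its axioms say that $i_S^*\mc Q$ lies in degrees $\leq\bar p(S)+1$ and is $\wp$-torsion in that degree, while $i_S^!\mc Q$ lies in degrees $\geq\bar p(S)+2$ and has no $\wp$-torsion in that degree. By Lemma \ref{L: local} and compactness of links, $i_S^!$ commutes with derived tensor product by a constant module. Hence $\mc Q\otimes^L_RR'$ and $\mc Q\otimes^L_R(R'/R)$ are $\bar p$-low and $\bar p$-high. We obtain a distinguished triangle
$$\mc Q\to\mc P_{\bar p}(\mc E\otimes_RR')\to\mc P_{\bar p}(\mc E\otimes_R(R'/R)).$$
\end{remark}

\section{Topological invariance}\label{S: inv}

Two CS stratifications need not have a common CS refinement, and for this reason \cite{Fr23} constructs common coarsenings. However, Lemma \ref{L: extend} asks nothing of the sets $Z_s$, so we can simply intersect the strata. The degree estimates below are the usual ones; compare \cite{GM2,Fr22}.

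\begin{theorem}\label{T: inv}
Let $X$ and $Y$ be CS stratifications of the same compact space, without codimension one strata and with regular parts $U_X$ and $U_Y$. Let $\bar p$ be a Goresky--MacPherson perversity, and let $\mc L$ be a local system on $U_X\cup U_Y$. There is a unique isomorphism between the two Deligne sheaves that is the identity on $U_X\cap U_Y$. It is natural in $\mc L$ and preserves the pairings of Lemma \ref{L: pairing}.
\end{theorem}

\begin{proof}
Take $Z_0=U_X\cap U_Y$. Let the other $Z_s$ be the intersections $Z=S\cap S'$ of a stratum of $X$ with a stratum of $Y$, not both regular, ordered by $\codim S+\codim S'$. The initial unions are open. To $Z$ assign the integer $\bar p(c)$, where $c=\max(\codim S,\codim S')$. By Lemma \ref{L: extend} and symmetry, it suffices to show that the Deligne sheaf $\mc P$ of $X$ is low and high for this partition.

It is low because $\bar p$ is nonnegative and nondecreasing. Let $\ell=\codim S$. The set $Z$ is locally closed in a manifold of dimension $n-c$, so its open subsets have no compactly supported cohomology above degree $n-c$. If $O\subset S$ is a ball in which $Z\cap O$ is closed, Verdier duality gives, for any abelian group $J$,
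$$R\Gamma_Z(O;J)=R\Hom(R\Gamma_c(Z\cap O;\Z),J)[\ell-n].$$
This lies in degrees $\geq c-\ell$. Apply this to the locally constant cohomology sheaves of $i_S^!\mc P$. If $S$ is singular, then $i_Z^!\mc P$ lies in degrees $\geq\bar p(\ell)+2+c-\ell\geq\bar p(c)+2$. If $S$ is regular, it lies in degrees $\geq c\geq\bar p(c)+2$. So $\mc P$ is high.

Naturality follows from uniqueness. The pairings are preserved because they are determined by pairings of local systems, which agree on the dense set $Z_0$.
\end{proof}

\section{Witt bordism over a group ring}\label{S: witt}

In this section $\pi$ is any group, $\Lambda\subset\Q$ is a subring, and $R=\Lambda\pi$, with the involution $g\mapsto g^{-1}$. We write $B^*$ for the conjugate transpose of a matrix.

\subsection{Forms on coherent functors}

Regard a left module $M'$ as a right module by $mg=g^{-1}m$, so that $D$ becomes a duality on $\coh(R)$. For $\eps=\pm1$, an \emph{$\eps$-form} on a coherent functor $F$ is a natural biadditive pairing
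$$\lambda:F(M')\times F(M)\to M'\otimes_RM$$
such that $\lambda(x,x')$ is $\eps$ times the image of $\lambda(x',x)$ under the flip of tensor factors. It is \emph{nonsingular} if it is perfect.

For a coherent subfunctor $A$ of a nonsingular form, put $A^\perp=\ker(F\cong DF\to DA)$. Thus $A^\perp(M')$ consists of the elements orthogonal to $A(M)$ for \emph{every} $M$. Since $D$ is an exact duality, $A\mapsto A^\perp$ is an order-reversing involution. We call $A$ a \emph{Lagrangian} if $A=A^\perp$. The \emph{Witt group} $W^\eps(\coh(R))$ is the monoid of nonsingular $\eps$-forms under orthogonal sum, modulo those with a Lagrangian.

\begin{lemma}\label{L: forms}\hfill
\begin{enumerate}
\item A nonsingular form with zero Witt class has a Lagrangian.
\item Given a form $\lambda$ on $F$ and a surjection $\ker\beta\to F$, the pullback of $\lambda$ is $(x',x)\mapsto x'\cdot Bx$ for some matrix $B$. If $\frac12\in\Lambda$, we can take $B^*=\eps B$.
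\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose $G$ has a Lagrangian $C$ and $F\oplus G$ has a Lagrangian $A$. In $F\oplus G$ we have $C\subset C^\perp$ and $C^\perp/C=F$. By the modular law,
$$\bigl((A\cap C^\perp)+C\bigr)^\perp=(A+C)\cap C^\perp=(A\cap C^\perp)+C.$$
So the image of $A\cap C^\perp$ in $F$ is a Lagrangian.

2. Write $\ker\beta=\Hom_R(Q,-)$, and let $u\in Q^b$ be the column of generators, corresponding to the identity of $Q$. The element $\lambda(u,u)\in Q\otimes_RQ$ can be written $u\cdot Bu$, and the formula follows by naturality. Since $(Bx')\cdot x=x'\cdot B^*x$, symmetry shows that $\eps B^*$ gives the same pairing. Now average $B$ and $\eps B^*$.
\end{proof}

A \emph{$\pi$-space} is a compact oriented PL stratified pseudomanifold without codimension one strata, possibly with collared boundary, together with a principal $\pi$-bundle over its regular strata. The bundle gives a local system $\mc E$ of free $R$-modules of rank one, and $\mc E^\dagger$ is its conjugate. We abbreviate $IH^i_{\bar m}(V;\mc E\otimes_RM)$ to $IH^i(V;M)$, and we omit $M$ when we mean the functor.

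\begin{definition}
A $\pi$-space is \emph{$R$-Witt} if $IH^c(L;M)=0$ for every link $L$ of even dimension $2c$ and every $R$-module $M$. The group $\Omega_n(R)$ consists of closed $n$-dimensional $R$-Witt spaces modulo $R$-Witt bordism.
\end{definition}

The condition is vacuous when all strata have even codimension. By Lemma \ref{L: local} and induction over the strata, it says that $\mc P_{\bar m}(\mc E\otimes_RM)\cong\mc P_{\bar n}(\mc E\otimes_RM)$ for all $M$. So if $X$ is closed, $R$-Witt, and of dimension $2k$, then Theorem \ref{T: dual} gives a nonsingular $(-1)^k$-form on
$$F_X=IH^k(X).$$
Let $w(X)$ be its Witt class.

\subsection{Subfunctors are carried by subpolyhedra}

A \emph{splitting} of a closed $\pi$-space is a decomposition $X=X_+\cup_YX_-$ along a PL hypersurface $Y$ that has a stratum-preserving bicollar. Let $X_\pm^\circ=X_\pm-Y$, and let $\hat X_\pm$ be obtained from $X_\pm$ by coning off $Y$. If $X$ is $R$-Witt of dimension $2k$, then so are $\hat X_\pm$, since the cone points have even codimension. The subfunctor \emph{carried by $X_+$} is the image of $IH^k_c(X_+^\circ)\to F_X$.

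\begin{lemma}\label{L: split}
If $X_+$ carries $A$, then $X_-$ carries $A^\perp$, and $F_{\hat X_+}$ is isometric to $A/(A\cap A^\perp)$.
\end{lemma}

\begin{proof}
Identify $X_+^\circ$ with the complement of the cone point in $\hat X_+$. Then Theorems \ref{T: uct} and \ref{T: dual} apply to it. They show that the restriction $F_X\to IH^k(X_+^\circ)$ is dual to $IH_c^k(X_+^\circ)\to F_X$, so its kernel is $A^\perp$. By the collar, this is also the kernel of restriction to the closed set $X_+$, which is the image of $IH^k_c(X_-^\circ)$.

At the cone point $\bar m(2k)=k-1$. Lowness implies that $IH^k_c(X_+^\circ)\to F_{\hat X_+}$ is onto, and highness implies that $F_{\hat X_+}\to IH^k(X_+^\circ)$ is injective. Thus
$$F_{\hat X_+}=\im\bigl(IH^k_c(X_+^\circ)\to IH^k(X_+^\circ)\bigr)=A/(A\cap A^\perp).$$
Both forms are induced by the pairing on $X_+^\circ$.
\end{proof}

\begin{theorem}\label{T: surgery}
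Let $X$ be a closed $R$-Witt space of dimension $n=2k\geq4$, and let $A\subset F_X$ be any coherent subfunctor. There is a closed $R$-Witt space $X'$, bordant to $X$ and with the same singular strata, together with an isometry $F_{X'}\cong F_X$ and a splitting of $X'$ in which $X'_+$ carries $A$.
\end{theorem}

\begin{proof}
We first find one $k$-complex that carries all of $F_X$. We then attach a null-homologous complex whose only effect is to impose linear equations on the coefficients of its cycles. Write $\mc P=\mc P_{\bar m}(\mc E\otimes_RM)$. All maps below are natural in $M$.

\emph{Step 1: a complex that carries everything.}
Triangulate $X$ so that each $X^d$ is a subcomplex. By Theorem \ref{T: inv}, $\mc P$ is also the Deligne sheaf for the stratification whose singular strata are the open simplices of codimension $\geq2$. In the barycentric subdivision, say that a vertex has \emph{type} $c$ if it is the barycenter of a simplex of codimension $c$. An open simplex of the subdivision whose least vertex type is $c$ lies in an original open simplex of codimension $c$. Let $K$ be the full subcomplex on the vertices of even type, which has dimension $k$. It is a variant of the basic sets of \cite{GM1} and the permutation skeleta of \cite{RS2}.

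The open stars of the vertices of odd type cover $X-K$. A nonempty intersection of $r+1$ of them is the open star of an $r$-simplex with odd vertex types. If the least of these types is $c$, then $c+2r\leq2k-1$. The hypercohomology of this star is the stalk cohomology at an interior point of the simplex \cite[Proposition 8.1.4]{KS}, and so vanishes in degrees $t>(c-1)/2$. In the Mayer--Vietoris spectral sequence, every nonzero term therefore has $r+t\leq k-1$. Hence $\H^k(X-K;\mc P)=0$, and
$$C(M):=\H^k_K(X;\mc P)\to F_X(M)$$
is onto. The functor $C$ is coherent, by the long exact sequence and Theorems \ref{T: uct} and \ref{T: inv}, applied to a stratification in which $K$ is a union of strata.

\emph{Step 2: coordinates on $C$.}
Let $\tau$ be an open simplex of $K$ of dimension $s<k$ and least vertex type $c$. We claim that $i_\tau^!\mc P$ lies in degrees $\geq k+1$. If $c=0$, then $\tau$ lies in the regular part with codimension $n-s\geq k+1$. Suppose $c\geq2$, and let $\rho$ be the original open simplex containing $\tau$. Then $s\leq k-c/2$, so $\tau$ has codimension at least $k-c/2$ in $\rho$. The complex $i_\rho^!\mc P$ has locally constant cohomology in degrees $\geq\bar m(c)+2=c/2+1$. Adding these numbers proves the claim.

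So $\H^k$ with supports in the $(k-1)$-skeleton of $K$ vanishes. The open $k$-simplices $\sigma_1,\dots,\sigma_b$ of $K$ are locally flat of codimension $k$ in the regular part. Choose in each a point $x_j$, a co-orientation, and a trivialization of the $\pi$-bundle. Restriction and the Thom isomorphism give an injection $C(M)\to M^b$.

Let $\tilde A\subset C$ be the preimage of $A$. It is a coherent subfunctor of $M\mapsto M^b$. By Lemma \ref{L: algebra} and the Yoneda lemma, $\tilde A(M)=\{\gamma y\mid\delta y=0\}$ for some matrices $\gamma,\delta$. Write the equations $x=\gamma y$, $\delta y=0$ as one system and clear denominators, which are units of $\Lambda$. This gives a matrix $\beta$ over $\Z\pi$, with $b'\geq b$ columns, such that
\begin{equation}\label{E: pp}
\tilde A(M)=\text{the projection of }\ker\beta\subset M^{b'}\text{ to the first $b$ coordinates}.
\end{equation}

\emph{Step 3: a complex that solves the equations.}
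Write each entry $\beta_{ij}$ as a sum of terms $\pm g$ with $g\in\pi$. For each column $j$, take an oriented $k$-sphere and remove one open disk for each term in that column; call the result $T_j$. For each row $i$, take an oriented $(k-1)$-sphere $\Sigma_i$. For each term $\pm g$ of $\beta_{ij}$, join the corresponding boundary sphere of $T_j$ to $\Sigma_i$ by the mapping cylinder of a PL homeomorphism of degree $\pm1$. Let $K_1$ be the resulting polyhedron.

Collapsing each $T_j$ and $\Sigma_i$ to a vertex, and each cylinder to an edge, maps $K_1$ to a finite graph $\Gamma$. Give $\Gamma$ the $\pi$-bundle that is trivialized at the vertices and whose transport along the edge of the term $\pm g$ acts on $M$ by $g$. The boundary map $H_k(K_1,\bigcup\Sigma_i;M)\to H_{k-1}(\bigcup\Sigma_i;M)$ is then $\beta$. So $H_k(K_1;M)=\ker\beta$, and the $j$th coordinate of a cycle is its coefficient on $T_j$.

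Thicken $\Gamma$ to an oriented $(n+1)$-dimensional handlebody, with the induced $\pi$-bundle, and let $Z$ be its boundary. Each component of $Z$ is a sphere or a connected sum of copies of $S^1\times S^{n-1}$. As $2\leq k\leq n-2$, we have $H^k(Z;M)=0$. Push $\Gamma$ into $Z$. By general position \cite[Chapter 5]{RS1}, the resulting map $K_1\to Z$ is homotopic to a PL map that is injective apart from identifying finitely many points. Let $K_0$ be its image. Since $k\geq2$, these identifications do not change the $k$-cycles. By Poincar\'e--Alexander duality in the manifold $Z$,
$$H^k_{K_0}(Z;M)\cong H_k(K_0;M)=\ker\beta.$$
For $j\leq b$, choose a point $z_j$ in the image of $T_j$ that is interior to a $k$-simplex of $K_0$. The $j$th coordinate is read near $z_j$ just as it is read near $x_j$ in Step 2.

\emph{Step 4: connected sum.}
Form the connected sum of the pairs $(X,K)$ and $(Z,K_0)$ at all the pairs of points $(x_j,z_j)$, and call it $(X',K')$. We choose the gluing maps of $(S^{n-1},S^{k-1})$ so that both the ambient orientations and the co-orientations match. This is possible because the two signs can be changed independently by reflections. We glue the $\pi$-bundles by the chosen trivializations. Attaching $1$-handles gives a bordism from $X\sqcup Z$ to $X'$, and $Z$ bounds. So $X'$ is $R$-Witt bordant to $X$.

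The space $X'$ is covered by the open sets $\dot X=X-\{x_j\}$ and $\dot Z=Z-\{z_j\}$. They meet in $b$ necks $S^{n-1}\times\R$, each meeting $K'$ in $S^{k-1}\times\R$. Since $k+1<n$, removing regular points does not change cohomology in degree $k$, with or without supports in $K$ or $K_0$. The necks have no cohomology in degrees $k-1$ and $k$. Thus Mayer--Vietoris gives
$$F_{X'}\cong IH^k(\dot X)\oplus H^k(\dot Z)\cong F_X.$$
This is an isometry, because $IH^k_c(\dot X)$ maps isomorphically to both sides and induces both forms.

With supports in $K'$, a neck has cohomology $0$ in degree $k-1$ and $M$ in degree $k$. So Mayer--Vietoris with supports gives the fiber product
$$IH^k_{K'}(X';M)\cong C(M)\times_{M^b}\ker\beta.$$
By \eqref{E: pp}, its projection to $C$ has image $\tilde A$. Hence its image in $F_{X'}\cong F_X$ is $A$.

Finally, let $X'_+$ be a regular neighborhood of $K'$, taken in a triangulation compatible with the strata. Its frontier $Y$ defines a splitting, and $X'_+-K'$ is a stratum-preserving collar $Y\times[0,1)$. So restriction to $X'-K'$ and restriction to $X'_-$ have the same kernel in $F_{X'}$. The first kernel is $A$, and the second is the subfunctor carried by $X'_+$.
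\end{proof}

\subsection{Realization and the bordism groups}

The next theorem shows in particular that Theorem \ref{T: uct} is sharp: no smaller class of functors closed under direct summands would suffice.

\begin{theorem}\label{T: realize}
Let $k\geq2$ and $\eps=(-1)^k$.
\begin{enumerate}
\item For every coherent $F$, there is a closed $2k$-dimensional $\pi$-space $X$ with one singular point such that $F_X\cong F\oplus DF$.
\item If $\frac12\in\Lambda$, every nonsingular $\eps$-form is isometric to $F_X$ for such a space.
\end{enumerate}
\end{theorem}

\begin{proof}
Start from $b$ copies of $S^k\times S^k$ with the trivial $\pi$-bundle. The middle cohomology is $M^b\oplus M^b$, with the form $x'\cdot y+\eps\,y'\cdot x$. By Theorem \ref{T: surgery} and Lemma \ref{L: split}, for every coherent subfunctor $A$ the form $A/(A\cap A^\perp)$ is realized by a manifold with its boundary coned off.

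For part 1, write $F=[\alpha,\beta]$ and take $A=\ker\beta\oplus\ker\alpha^*$. Exactness of $D$ gives $A^\perp=\im\alpha\oplus\im\beta^*$. The quotient is $[\alpha,\beta]\oplus[\beta^*,\alpha^*]=F\oplus DF$.

For part 2, choose $\ker\beta\to F$ and $B=\eps B^*$ as in Lemma \ref{L: forms}, and take $A=\{(x,\frac12Bx)\mid\beta x=0\}$. The form on $A\cong\ker\beta$ is $x'\cdot Bx$, which is the pullback of the given one. Since the given form is nonsingular, $A\cap A^\perp$ is the kernel of $A\to F$.
\end{proof}

\begin{theorem}\label{T: siegel}
The groups $\Omega_n(R)$ vanish for odd $n$. For $k\geq2$, the Witt class defines an injective homomorphism
$$w:\Omega_{2k}(R)\to W^{(-1)^k}(\coh(R)),$$
which is an isomorphism if $\frac12\in\Lambda$.
\end{theorem}

\begin{proof}
An odd-dimensional $R$-Witt space bounds its closed cone, whose vertex has even codimension.

\emph{Bordism invariance.} The class $w$ is additive and changes sign with the orientation, so suppose $X=\partial W$ with $W$ an $R$-Witt space. Let $W^\circ$ be the interior, and let $O=X\times(0,1)\subset W^\circ$ be an open collar. On $O$ the Deligne sheaves and their pairing are pulled back from $X$, by the uniqueness statements of Lemmas \ref{L: extend} and \ref{L: pairing}. Thus $IH^k(O)\cong F_X\cong IH^{k+1}_c(O)$, and the pairing between these is the form on $F_X$ up to sign. The compact set $W^\circ-O$ has the same hypercohomology as $W^\circ$. So there is an exact sequence
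$$IH^k(W^\circ)\xrightarrow{\ r\ }F_X\xrightarrow{\ e\ }IH^{k+1}_c(W^\circ),$$
in which $r$ is restriction to $O$, up to sign, and $e$ is extension by zero. Theorem \ref{T: dual} applies to $W^\circ$, which is the complement of the cone point in $W$ with its boundary coned off. It shows that $e$ is dual to $r$. Hence $(\im r)^\perp=\ker e=\im r$, and $w(X)=0$.

\emph{Injectivity.} If $w(X)=0$, then $F_X$ has a Lagrangian $A$ by Lemma \ref{L: forms}. By Theorem \ref{T: surgery}, after a bordism we may assume that $X=X_+\cup_YX_-$, with $X_+$ carrying $A$. By Lemma \ref{L: split}, $X_-$ also carries $A$, and $F_{\hat X_+}=F_{\hat X_-}=0$.

We now use Siegel's pinch bordism \cite{Si}. Let $\bar cY$ be the closed cone, and attach $\bar cY\times[-1,1]$ to $X\times[0,1]$ along a bicollar $Y\times[-1,1]\subset X\times\{1\}$. This gives a bordism from $X$ to $\hat X_+\sqcup\hat X_-$. Its one new stratum is an arc, of even codimension $2k$, and all other links are links of $X$. Now cone off $\hat X_+$ and $\hat X_-$. The Witt condition at the two new vertices is exactly the vanishing of $F_{\hat X_\pm}$. The $\pi$-bundle extends over all regular strata by the product structures. So $X$ bounds an $R$-Witt space.

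\emph{Surjectivity} for $\frac12\in\Lambda$ follows from Theorem \ref{T: realize}.
\end{proof}

\begin{corollary}
Let $k\geq2$. Two closed $2k$-dimensional $R$-Witt spaces are bordant if there is an orientation-preserving homeomorphism between them that identifies the $\pi$-bundles where both are defined. If $\frac12\in\Lambda$, every such space is bordant to one with a single singular point.
\end{corollary}

\begin{proof}
Combine Theorem \ref{T: siegel} with Theorems \ref{T: inv} and \ref{T: realize}.
\end{proof}

\section{Branched covers}\label{S: covers}

Let $X$ be a compact oriented CS set without codimension one strata, with a principal $\pi$-bundle over $U$. We impose no Witt condition. If $n=2k$ with $k$ even, then since $\bar m\leq\bar n$, Lemma \ref{L: pairing} gives a symmetric form on $IH^k(X)$, possibly singular. For a finite-dimensional real orthogonal representation $V$ of $\pi$, compose this form with the inner product $V\otimes_{\Q\pi}V\to\R$, and let $\sigma(X;V)$ be the signature. For Witt spaces and $V=\R$ this is the signature $\sigma(X)$ of \cite{GM1,Si}.

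\begin{theorem}\label{T: matrix}
There is a hermitian matrix $H$ over $\Z\pi$ such that $\sigma(X;V)=\sign H_V$ for all $V$. In each positive dimension divisible by $4$, every hermitian matrix over $\Z\pi$ arises in this way from a pseudomanifold with one singular point.
\end{theorem}

\begin{proof}
Work over $\Q\pi$, and choose $\beta$ and $B=B^*$ by Theorem \ref{T: uct} and Lemma \ref{L: forms}. Then $\sigma(X;V)$ is the signature of $B_V$ on $\ker\beta_V$. Following a device of Ranicki and Sullivan \cite{RaS}, put
$$H=\begin{pmatrix}B&\beta^*\\ \beta&0\end{pmatrix}.$$
The second summand is isotropic for $H_V$, and its orthogonal complement is $\{(x,y)\mid\beta_Vx=0\}$. Passing to the orthogonal complement of an isotropic subspace preserves the signature. So $\sign H_V=\sigma(X;V)$, and we may clear denominators. For the converse, take $A$ to be the graph of $\frac12H$ in the proof of Theorem \ref{T: realize}.
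\end{proof}

Let $\Omega$ be a finite nonempty $\pi$-set. A \emph{branched cover of type $\Omega$} is a map $f:\tilde X\to X$ of compact CS sets, with finite fibers and $\tilde X^d=f^{-1}(X^d)$, whose restriction over $U$ is the covering associated with $\Omega$. Put $V=\R[\Omega]$. The functor $f_*$ is exact and commutes with $i_S^*$ and $i_S^!$. So for a perversity depending only on codimension, $f_*$ takes the real Deligne sheaf of $\tilde X$ to a low and high extension of the local system $V$. The trace $f_*f^!\to\mathrm{id}$ takes the intersection pairing to an extension of the standard pairing on $V$. By Lemmas \ref{L: extend} and \ref{L: pairing},
\begin{equation}\label{E: cover}
IH^i_{\bar p}(\tilde X;\R)\cong IH^i_{\bar p}(X;V),\qquad\sigma(\tilde X)=\sigma(X;V).
\end{equation}

\begin{theorem}\label{T: approx}
Let $X_j\to X$ be branched covers of types $\Omega_j$. Suppose that for each $g\in\pi$ the proportion of points of $\Omega_j$ fixed by $g$ converges. Then for every Goresky--MacPherson perversity, and with $4\mid n$ in the second case, the limits
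$$\lim_j\frac{\dim IH^i_{\bar p}(X_j;\R)}{|\Omega_j|},\qquad\lim_j\frac{\sigma(X_j)}{|\Omega_j|}$$
exist. For fixed $X$ and bundle, they depend only on the limiting proportions. The hypothesis holds for $\Omega_j=\pi/\pi_j$ whenever $\pi_1\supset\pi_2\supset\cdots$ have finite index.
\end{theorem}

\begin{proof}
If $\beta$ has $b$ columns, then
$$\dim[\alpha,\beta](V)=b\dim V-\rk\beta_V-\rk\alpha_V+\rk(\beta\alpha)_V.$$
Moreover $\rk\gamma_V=\sign(\gamma^*\gamma)_V$ for any matrix $\gamma$. By \eqref{E: cover} and Theorems \ref{T: uct} and \ref{T: matrix}, it is enough to prove that $\sign H_j/|\Omega_j|$ converges, where $H$ is a fixed hermitian $b\times b$ matrix over $\Z\pi$ and $H_j=H_{\R[\Omega_j]}$.

Here L\"uck's argument \cite{Lu,LS} applies. Let $\mu_j$ be the eigenvalue counting measure of $H_j$, divided by $|\Omega_j|$. These measures are supported in a fixed interval $[-C,C]$ with $C\geq1$. Their moments are fixed linear combinations of the fixed point proportions, so they converge weakly. The product of the nonzero eigenvalues of the integer symmetric matrix $H_j$ is a nonzero integer. Hence for $0<\delta<1$,
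$$\mu_j\{t\mid0<|t|<\delta\}\leq\frac{b\log C}{\log(1/\delta)}.$$
Replace the sign function on $[-\delta,\delta]$ by $t/\delta$. This changes its integral by at most the same bound, uniformly in $j$, and the integrals of the new continuous function converge. Now let $\delta\to0$. For the last statement, the fixed point proportions are nonincreasing along a tower.
\end{proof}

\begin{example}
As with the integrated signatures of knot theory, the limit can be irrational. Let $\pi=\langle t\rangle$ be infinite cyclic, and realize $H=(2t+2t^{-1}-1)$ by Theorem \ref{T: matrix}. The normalized signatures of the cyclic covers branched at the cone point tend to $2\theta-1$, where $\theta$ is the proportion of the unit circle on which $z+\bar z>\frac12$. This is irrational because $\frac12$ is not an algebraic integer.
\end{example}

\begin{corollary}
Fix $n\geq2$, $i$, and a Goresky--MacPherson perversity $\bar p$, and let $\pi$ be free of rank $n$. There are matrices $\alpha$ and $\beta$ over $\Z\pi$, and a hermitian matrix $H$ if $4\mid n$, with the following property. For every closed oriented triangulated $n$-dimensional pseudomanifold $Y$,
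$$IH^i_{\bar p}(Y;\R)\cong[\alpha,\beta](\R[\Omega]),\qquad\sigma(Y)=\sign H_{\R[\Omega]},$$
where $\Omega$ is the $\pi$-set of positively oriented $n$-simplices of the barycentric subdivision of $Y$.
\end{corollary}

\begin{proof}
Let $X=S^n$ be the double of the $n$-simplex, with the open faces of codimension $\geq2$ as singular strata. Its regular part has fundamental group $\pi$. Order the vertices of each barycentric $n$-simplex of $Y$ by dimension. Map the simplex to one half of $X$ or the other, according to whether this order agrees with the orientation. This is a branched cover, and its monodromy defines the action on $\Omega$. Apply \eqref{E: cover} and Theorems \ref{T: uct}, \ref{T: inv}, and \ref{T: matrix}.
\end{proof}

Thus Theorem \ref{T: approx} applies to arbitrary sequences of closed oriented triangulated pseudomanifolds whose fixed point proportions converge, with no bound on vertex degrees.

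\end{document}
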